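\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\begin{document}
\sloppy

\title{A Short Proof of the Second Order Asymptotics for Random Number Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the conversion of an i.i.d.\ source $P^n$ into an approximation of an i.i.d.\ target $Q^L$. Kumagai and Hayashi determined the limit of the maximal fidelity and the optimal second order rate when neither $P$ nor $Q$ is uniform. In this paper, we give a short and self-contained proof of their theorem. We write the fidelity as an integral of the overlaps $\sum_y\min\{P'(y),tQ(y)\}$, and show that one greedy map nearly maximizes these overlaps for all $t$ at once. The central limit theorem then gives a single formula for the limit. It contains their three cases as well as the two uniform cases.
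\end{abstract}

\section{Introduction}

Random number generation asks how well a target distribution can be imitated by a function of a given random source. For i.i.d.\ distributions, the number of copies of $Q$ obtainable from $P^n$ is $(H(P)/H(Q))n$ to first order \cite{Han}. The term of order $\sqrt n$ was found in \cite{Hay} for a uniform target and in \cite{NH} for a uniform source. Kumagai and Hayashi \cite{KH1} found it for non-uniform $P$ and $Q$, with the fidelity as the measure of accuracy. Their argument reduces the problem to an optimization over distribution functions $A$ lying above a normal distribution function. The direct part requires a conversion that realizes a given $A$, and the converse part requires ever finer partitions placed according to the optimal $A$. The lemma for the direct part is stated without proof in \cite{KH1}, and the full treatment is in \cite{KH2}.

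Several related results are known. The method was adapted to thermodynamics in \cite{CTK}. A simpler derivation through hypothesis testing was given in \cite{LCRTK}, but it concerns the variational distance and stochastic maps. The one-shot optimum under majorization is known exactly for the fidelity \cite{VJN}, and one optimizer serves all $f$-divergences \cite{Mer}. That optimizer is in general not the image of the source under a map.

In this paper, we replace the fidelity by a family of overlaps indexed by a level $t>0$. For a fixed $t$, the converse part is a counting argument. The direct part uses one explicit map, which does not depend on $t$ and is the same in all cases. We therefore obtain the limit without realizing any function $A$ and without any partition. The distinction between cases enters only when an integral is evaluated at the end. Beyond calculus, we use the central limit theorem and P\'olya's theorem that weak convergence to a continuous distribution function is uniform.

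The ingredients have the following origins. The integral representation of the fidelity is a case of a known representation of $f$-divergences \cite{LV}. The map is the ``longest processing time first'' rule for scheduling on machines of different speeds \cite{Gra,GIS}, and examining the last job that overflows is a familiar device in scheduling. Greedy rules for a uniform source appear in \cite{GB}. Our one-shot bounds are modeled on the information spectrum bounds for the variational distance \cite{Han,AW}. The use of majorization in the converse part, and the densities and the symmetry used in Section V, come from \cite{KH1,KH2}. Our contribution is the analysis of the greedy map at all levels simultaneously, and the proof that results from it.

The remaining sections are arranged as follows. Section II formulates the problem and proves two one-shot bounds. Section III derives the limit of the maximal fidelity as an integral. Section IV evaluates it when one distribution is uniform. Section V evaluates it when neither is uniform and derives the second order rate. Section VI concludes.

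\section{One-Shot Formulation}

Let $P$ and $Q$ be probability distributions on finite sets $\X$ and $\Y$. For a map $W:\X\to\Y$, put $W(P)(y):=P(W^{-1}(y))$. We write $P\prec P'$ if, for every $l$, the sum of the $l$ largest values of $P$ is at most that of $P'$, where both are padded with zeros. The fidelity and its two maximal values are
\begin{align*}
F(P',Q)&:=\sum_{y}\sqrt{P'(y)Q(y)},\\
F^D(P\to Q)&:=\max_{W:\X\to\Y}F(W(P),Q),\\
F^M(P\to Q)&:=\max_{P'\text{ on }\Y:\ P\prec P'}F(P',Q).
\end{align*}
The image of $l$ points has at most $l$ points. Hence $P\prec W(P)$ and $F^D\le F^M$. For a confidence coefficient $0<\nu<1$, let $L^D_n(P,Q|\nu)$ be the largest $L$ with $F^D(P^n\to Q^L)\ge\nu$, and define $L^M_n(P,Q|\nu)$ in the same way.

Let $\omega$ be the measure $\frac14t^{-3/2}dt$ on $(0,\infty)$. For $u,v\ge0$,
\begin{equation}\label{sqrt}
\sqrt{uv}=\int\min\{u,tv\}\,d\omega(t).
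\end{equation}
This is trivial if $uv=0$, and otherwise follows by splitting the integral at $t=u/v$. For a function $R\ge0$ on $\Y$, define the overlap at level $t$ by
\[
M_t(R,Q):=\sum_y\min\{R(y),tQ(y)\}.
\]
For a probability distribution $P'$ we then have
\begin{equation}\label{rep}
F(P',Q)=\int M_t(P',Q)\,d\omega(t),
\end{equation}
and $M_t(P',Q)\le\min\{1,t\}$, a function whose integral is $1$.

We bound the overlap in terms of the information spectrum $S_P(z):=P\{x\mid P(x)\ge e^{-z}\}$. For $\gamma\in\R$, put
\[
E_\gamma(t):=\inf_{z\in\R}\{1-S_P(z)+tS_Q(z+\gamma)\}.
\]
Letting $z\to\pm\infty$ shows that $0\le E_\gamma(t)\le\min\{1,t\}$. The first lemma is the converse part.

\begin{lem}\label{converse}
If $P\prec P'$, then for all $t,\gamma>0$,
\[
M_t(P',Q)\le E_\gamma(t)+te^{-\gamma}.
\]
\end{lem}

\begin{IEEEproof}
Fix $z$. At most $e^z$ points satisfy $P(x)\ge e^{-z}$. By majorization, there is a set $B\subset\Y$ with $|B|\le e^z$ and $P'(B)\ge S_P(z)$. The points of $B$ with $Q(y)<e^{-z-\gamma}$ have total $Q$-mass at most $e^{-\gamma}$. Therefore
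\begin{align*}
M_t(P',Q)&\le 1-P'(B)+tQ(B)\\
&\le 1-S_P(z)+tS_Q(z+\gamma)+te^{-\gamma}.
\end{align*}
Take the infimum over $z$.
\end{IEEEproof}

Next, we define the \emph{greedy map} $W$. List the support of $P$ as $x_1,\dots,x_k$ so that $p_i:=P(x_i)$ is non-increasing. Start from the load $R_0:=0$ on $\Y$. In step $i$, choose a point $y_i$ in the support of $Q$ that minimizes
\[
\frac{R_{i-1}(y)+p_i}{Q(y)}.
\]
Set $W(x_i):=y_i$, and obtain $R_i$ from $R_{i-1}$ by adding $p_i$ at $y_i$. Outside the support of $P$, define $W$ arbitrarily. Then $R_k=W(P)$. The second lemma is the direct part.

\begin{lem}\label{direct}
The greedy map satisfies, for all $t,\gamma>0$,
\[
M_t(W(P),Q)\ge E_{-\gamma}(t)-e^{-\gamma}.
\]
\end{lem}

\begin{IEEEproof}
Say that step $i$ \emph{overflows} if $R_i(y_i)>tQ(y_i)$. No step decreases the overlap $M_t(R_i,Q)$, and a step that does not overflow increases it by exactly $p_i$. If no step overflows, the final overlap is $1$ and the claim holds.

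Otherwise, let $j$ be the last step that overflows, and write $p_j=e^{-z}$. Since the best choice overflowed, every choice would have done so. Thus $R_{j-1}(y)>tQ(y)-p_j$ on the support of $Q$. The set $B:=\{y\mid Q(y)\ge e^\gamma p_j\}$ has at most $e^{-\gamma}/p_j$ points, and $Q(B)=S_Q(z-\gamma)$. Hence
\[
M_t(R_{j-1},Q)\ge\sum_{y\in B}(tQ(y)-p_j)\ge tS_Q(z-\gamma)-e^{-\gamma}.
\]
Every $x_i$ with $p_i<p_j$ is placed after step $j$, so it adds its whole mass to the overlap. These masses sum to $1-S_P(z)$. The final overlap is therefore at least $1-S_P(z)+tS_Q(z-\gamma)-e^{-\gamma}$.
\end{IEEEproof}

Inserting the two lemmas into (\ref{rep}), we obtain for every $\gamma>0$
\begin{align}
&\int\max\{0,E_{-\gamma}(t)-e^{-\gamma}\}\,d\omega(t)\nonumber\\
&\quad\le F^D(P\to Q)\le F^M(P\to Q)\nonumber\\
&\quad\le\int\min\{1,t,E_\gamma(t)+te^{-\gamma}\}\,d\omega(t).\label{sandwich}
\end{align}

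\section{Second Order Asymptotics for General Distribution}

Let $H(P)$ and $V(P)$ be the mean and the variance of $-\log P(x)$ under $P$, with natural logarithms. We assume $H(P),H(Q)>0$. We call $P$ uniform if it is constant on its support, which is equivalent to $V(P)=0$.

Fix a second order rate $b\in\R$ and put $m:=H(Q)b$. Let $G_1$ and $G_2$ be the distribution functions of the normal laws
\[
N\bigl(0,V(P)\bigr)\quad\text{and}\quad N\Bigl(m,\frac{H(P)}{H(Q)}V(Q)\Bigr),
\]
where variance $0$ means a point mass. Define
\begin{align*}
E(t)&:=\inf_{x\in\R}\{1-G_1(x)+tG_2(x)\},\\
\Lambda(b)&:=\int E(t)\,d\omega(t).
\end{align*}
As before, $0\le E(t)\le\min\{1,t\}$.

\begin{thm}\label{general}
Suppose that $P$ and $Q$ are not both uniform. For any integers $L_n=\frac{H(P)}{H(Q)}n+b\sqrt n+o(\sqrt n)$,
\[
\lim F^D(P^n\to Q^{L_n})=\lim F^M(P^n\to Q^{L_n})=\Lambda(b).
\]
\end{thm}

\begin{IEEEproof}
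By the central limit theorem and P\'olya's theorem,
\begin{align*}
S_{P^n}\bigl(nH(P)+x\sqrt n\bigr)&\to G_1(x),\\
S_{Q^{L_n}}\bigl(L_nH(Q)+(x-m)\sqrt n\bigr)&\to G_2(x)
\end{align*}
uniformly in $x$. For a uniform distribution, the corresponding line is an identity for every $n$. Apply (\ref{sandwich}) to $P^n$ and $Q^{L_n}$ with $\gamma=\log n$. The substitution $z=nH(P)+x\sqrt n$ gives, for each $t$,
\[
E_{\pm\gamma}(t)=\inf_x\{1-G_1(x)+tG_2(x+\eta_n^\pm)\}+o(1),
\]
where
\[
\eta_n^\pm:=m+\frac{nH(P)-L_nH(Q)\pm\log n}{\sqrt n}\to0.
\]
At least one of $G_1$ and $G_2$ is uniformly continuous, and a translation of $x$ moves the shift $\eta_n^\pm$ into that one. Hence $E_{\pm\gamma}(t)\to E(t)$. Both integrands in (\ref{sandwich}) thus converge to $E(t)$ and lie between $0$ and $\min\{1,t\}$. Dominated convergence completes the proof.
\end{IEEEproof}

\section{Second Order Asymptotics for Uniform Distribution}

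The known uniform cases \cite[Theorems 2 and 4]{KH1}, which go back to \cite{Hay,NH}, follow at once. Let $G$ be the standard normal distribution function.

\begin{thm}
If only $Q$ is uniform, then
\[
\Lambda(b)=\sqrt{1-G\bigl(H(Q)b/\sqrt{V(P)}\bigr)}.
\]
If only $P$ is uniform, then
\[
\Lambda(b)=\sqrt{G\bigl(-H(Q)^{3/2}b/\sqrt{H(P)V(Q)}\bigr)}.
\]
\end{thm}

\begin{IEEEproof}
In the first case, $G_2$ is the unit step at $m$, so $E(t)=\min\{1-G_1(m),t\}$. In the second case, $G_1$ is the unit step at $0$, so $E(t)=\min\{1,tG_2(0)\}$. Apply (\ref{sqrt}).
\end{IEEEproof}

\section{Second Order Asymptotics for Non Uniform Distribution}

In this section, $V(P),V(Q)>0$. Let $N_1$ and $N_2$ be the densities of $G_1$ and $G_2$. The ratio of the second variance to the first is
\[
C:=\frac{H(P)/V(P)}{H(Q)/V(Q)}.
\]
Put $I(x):=\int_{-\infty}^x\sqrt{N_1N_2}$. Completing the square gives
\begin{align*}
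I(\infty)&=\sqrt{\frac{2\sqrt C}{1+C}}\;e^{-\frac{m^2}{4V(P)(1+C)}},\\
I(x)&=I(\infty)\,G\left(\sqrt{\frac{1+C}{2CV(P)}}\Bigl(x-\frac{m}{1+C}\Bigr)\right).
\end{align*}
The following is the main theorem of Kumagai and Hayashi \cite[Theorems 6, 8 and 10]{KH1}.

\begin{thm}\label{main}
The common limit $\Lambda(b)$ of $F^D$ and $F^M$ in Theorem \ref{general} is given as follows.

(i) If $C>1$, the equation
\begin{equation}\label{alpha}
\frac{N_1(x)}{N_2(x)}=\frac{G_1(x)}{G_2(x)}
\end{equation}
has a unique solution $\alpha\in\R$, and
\[
\Lambda(b)=\sqrt{G_1(\alpha)G_2(\alpha)}+I(\infty)-I(\alpha).
\]

(ii) If $C<1$, the equation
\begin{equation}\label{beta}
\frac{N_1(x)}{N_2(x)}=\frac{1-G_1(x)}{1-G_2(x)}
\end{equation}
has a unique solution $\beta\in\R$, and
\[
\Lambda(b)=I(\beta)+\sqrt{(1-G_1(\beta))(1-G_2(\beta))}.
\]

(iii) If $C=1$, then
\[
\Lambda(b)=\begin{cases}
1&\text{if }b\le0,\\
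e^{-\frac{(H(Q)b)^2}{8V(P)}}&\text{if }b>0.
\end{cases}
\]
\end{thm}

Only an integral remains to be evaluated. We do this by recognizing $E(t)$ as an overlap of two densities.

\begin{lem}\label{evaluate}
Let $a$ be a probability density with distribution function $A\ge G_1$. Suppose that for each $t>0$ there is $x_t\in[-\infty,\infty]$ such that $A(x_t)=G_1(x_t)$, $a\ge tN_2$ to the left of $x_t$, and $a\le tN_2$ to the right of $x_t$. Then $\Lambda(b)=\int\sqrt{aN_2}$.
\end{lem}

\begin{IEEEproof}
For every $x\in[-\infty,\infty]$,
\begin{align*}
\int_\R\min\{a,tN_2\}&\le1-A(x)+tG_2(x)\\
&\le1-G_1(x)+tG_2(x),
\end{align*}
with equality throughout at $x=x_t$. The last expression is continuous on $[-\infty,\infty]$, so the left side equals $E(t)$. Integrate against $\omega$, and use Tonelli's theorem and (\ref{sqrt}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Put $r:=N_1/N_2$.

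(i) Here $\log r$ is a strictly concave quadratic. Thus $r$ increases from $0$ to its maximum at some point $x_0$, and then decreases to $0$. The function $D:=G_1-rG_2$ satisfies
\[
D'=-r'G_2,\qquad D(-\infty)=0,\qquad D(\infty)=1.
\]
It decreases strictly up to $x_0$ and increases strictly afterwards. Hence it has exactly one zero $\alpha$, with $\alpha>x_0$ and $D<0$ on $(-\infty,\alpha)$. This is the unique solution of (\ref{alpha}).

Put $c:=r(\alpha)=G_1(\alpha)/G_2(\alpha)$. Since $(G_1/G_2)'=-N_2D/G_2^2$ is positive on $(-\infty,\alpha)$, we have $G_1\le cG_2$ there. Define
\[
a:=cN_2\ \text{ on }(-\infty,\alpha],\qquad a:=N_1\ \text{ on }(\alpha,\infty).
\]
This is a probability density with $A\ge G_1$, and $A=G_1$ on $[\alpha,\infty)$. The ratio $a/N_2$ equals $c$ up to $\alpha$ and then decreases continuously to $0$. Lemma \ref{evaluate} applies with $x_t=-\infty$ for $t\ge c$, and with the solution $x_t>\alpha$ of $r(x_t)=t$ for $t<c$. It gives $\Lambda(b)=\sqrt c\,G_2(\alpha)+I(\infty)-I(\alpha)$, as claimed.

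(ii) The proof of (i) applies to any two normal laws of which the second has the larger variance. Apply it to
\[
\tilde G_1(x):=1-G_2(-x),\qquad \tilde G_2(x):=1-G_1(-x).
\]
For this pair, $\tilde E(t)=tE(1/t)$. The substitution $t\mapsto1/t$ shows that $\int\tilde E\,d\omega=\int E\,d\omega$. Equation (\ref{alpha}) for this pair at $-x$ is equivalent to (\ref{beta}) at $x$. Hence $\beta=-\tilde\alpha$ is the unique solution of (\ref{beta}), and the formula in (i) becomes the formula in (ii).

(iii) If $b\le0$, then $G_2\ge G_1$. Lemma \ref{evaluate} applies to $a=N_2$, with $x_t=\infty$ for $t\le1$ and $x_t=-\infty$ for $t>1$, and gives $\Lambda(b)=1$. If $b>0$, then $r$ decreases from $\infty$ to $0$. The lemma applies to $a=N_1$ with $x_t=r^{-1}(t)$, and gives $\Lambda(b)=I(\infty)$.
\end{IEEEproof}

Finally, we derive the second order expansion \cite[Theorems 7, 9 and 11]{KH1}.

\begin{thm}\label{rate}
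For $0<\nu<1$, there is a unique $b_\nu\in\R$ with $\Lambda(b_\nu)=\nu$. Both $L^D_n(P,Q|\nu)$ and $L^M_n(P,Q|\nu)$ have the expansion
\[
\frac{H(P)}{H(Q)}n+b_\nu\sqrt n+o(\sqrt n).
\]
If $C=1$, then $b_\nu=\sqrt{8V(P)\log\nu^{-1}}\,/H(Q)$.
\end{thm}

\begin{IEEEproof}
Increasing $b$ translates $G_2$ to the right. Hence $E(t)$ is continuous and non-increasing in $b$. Moreover,
\begin{align*}
\min\{1-G_1(\tfrac m2),\,tG_2(\tfrac m2)\}&\le E(t)\\
&\le1-G_1(\tfrac m2)+tG_2(\tfrac m2),
\end{align*}
where the lower bound follows by treating $x\le m/2$ and $x\ge m/2$ separately. Thus $E(t)$ tends to $\min\{1,t\}$ as $b\to-\infty$, and to $0$ as $b\to\infty$. By dominated convergence, $\Lambda$ is continuous and non-increasing with limits $1$ and $0$.

If $\Lambda(b)<1$, then $E(t)<\min\{1,t\}$ on a set of positive measure. For such $t$, the infimum defining $E(t)$ is attained at a finite $x$, so any increase of $b$ strictly lowers $E(t)$. Hence $\Lambda$ is strictly decreasing where it is less than $1$. This gives a unique $b_\nu$, and $\Lambda(b)>\nu>\Lambda(b')$ whenever $b<b_\nu<b'$.

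Discarding the last output coordinate is a map, and it does not decrease the fidelity by the Cauchy--Schwarz inequality. Therefore $F^D(P^n\to Q^L)$ and $F^M(P^n\to Q^L)$ are non-increasing in $L$. By Theorem \ref{general}, for large $n$ both $L^D_n$ and $L^M_n$ lie between the integer parts of $\frac{H(P)}{H(Q)}n+b\sqrt n$ and $\frac{H(P)}{H(Q)}n+b'\sqrt n$. Let $b$ and $b'$ tend to $b_\nu$. The value for $C=1$ follows from Theorem \ref{main}(iii).
\end{IEEEproof}

Theorems \ref{main} and \ref{rate} correct some misprints in \cite{KH1}, in agreement with \cite{KH2}. In \cite{KH1}, the first order rate is printed as $H(Q)/H(P)$ in several displays, and the $\sqrt n$ terms of the three expansions have the opposite sign. In the case $C=1$, the two ranges of $b$ are interchanged, and $H(Q)$ appears under the square root in the rate.

\section{Conclusion}

We have proved the second order asymptotics of random number generation between non-uniform i.i.d.\ distributions, both for deterministic maps and under majorization. The information-theoretic content lies in Lemmas \ref{converse} and \ref{direct}. They show that the greedy map does essentially as well as any majorizing distribution at every level $t$. The fidelity is an integral over these levels, so its limit follows from the central limit theorem and dominated convergence. The thresholds $\alpha$ and $\beta$ play no part in the conversion or in the converse, and arise only in evaluating the integral.

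\end{document}
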